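\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\ch}{ch}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\title{Distinct color sets and the Ohba numbers of\\ complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Ohba number \(\tau_0(a,b)\) of \(K_{a,b}\) is the least \(l\) for which the join \(K_l\vee K_{a,b}\) has choice number equal to its chromatic number. We prove that
\[
 \tau_0(a,b)=\max_{k\ge1}\,
 \min\left\{k(a-1),\left\lfloor\frac{b-1}{k}\right\rfloor\right\}-1
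\]
whenever \(3\le a\le b\) and \(b\) exceeds an absolute constant. Together with the known case \(a\le2\), this settles a 2014 problem of Noel for all but finitely many complete bipartite graphs. We also study the generalized Ohba number \(\tau_s(a,b)\), which allows the choice number to exceed the chromatic number by \(s\). We determine \(\tau_s(s+2,b)\) for all \(s\) and \(b\). For \(a\ge s+2\) and large \(b\), we show that \(\tau_s(a,b)\) equals \(\sqrt a\,b^{1/(2s+2)}\) up to a factor depending only on \(s\). These two results prove a conjecture and answer a question of Cano, Gutknecht, Kappaganthula, Miller, Mudrock, and Thornburgh.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. An \(m\)-assignment \(L\) for a graph \(G\) gives each vertex \(v\) a list \(L(v)\) of \(m\) colors. An \(L\)-coloring is a proper coloring in which each vertex receives a color from its list, and its \emph{image} is the set of colors that it uses. The graph is \(m\)-choosable if it has an \(L\)-coloring for every \(m\)-assignment \(L\), and \(\ch(G)\) denotes the least such \(m\). We write \(G\vee H\) for the join of two vertex-disjoint graphs.

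Ohba~\cite{Ohba} proved that \(\ch(K_l\vee G)=\chi(K_l\vee G)\) for every graph \(G\) and all sufficiently large \(l\). The least such \(l\) is the \emph{Ohba number} of \(G\). Following Cano et al.~\cite{Cano}, for integers \(s\ge0\) and \(1\le a\le b\) we put
\[
 \tau_s(a,b)=\min\{l\ge0:\ch(K_l\vee K_{a,b})\le l+s+2\}.
\]
Since \(\chi(K_l\vee K_{a,b})=l+2\), the Ohba number of \(K_{a,b}\) is \(\tau_0(a,b)\).

\subsection{The Ohba number problem}

In 2014, Noel proposed determining \(\tau_0(a,b)\); see~\cite[Section~1.2]{Cano} for the history. Noel, Reed, and Wu~\cite{NRW} proved Ohba's conjecture that \(\ch(G)=\chi(G)\) whenever \(|V(G)|\le2\chi(G)+1\). This gives \(\tau_0(a,b)\le\max\{0,a+b-5\}\). Clearly \(\tau_0(1,b)=0\). Allagan showed that \(\tau_0(2,b)\) has order \(\sqrt b\), and Cano et al.\ proved that \(\tau_0(2,b)=\lfloor\sqrt b\rfloor-1\) \cite[Theorem~4 and Corollary~11]{Cano}. For fixed \(a\ge3\), they obtained lower bounds of order \(\sqrt b\) \cite[Theorems~8 and~9]{Cano}, and they left open the problem of improving the linear upper bound.

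Our main theorem gives the exact value.

\begin{theorem}\label{thm:ohba}
There is an absolute constant \(m_0\) such that, for \(m\ge m_0\) and \(3\le a\le m\), the graph \(K_{m-2}\vee K_{a,b}\) is \(m\)-choosable if and only if
\[
 b\le m\left\lceil\frac{m}{a-1}\right\rceil .
\]
Consequently, there is an absolute constant \(b_0\) such that
\[
 \tau_0(a,b)=\max_{k\ge1}\,
 \min\left\{k(a-1),\left\lfloor\frac{b-1}{k}\right\rfloor\right\}-1
 \qquad(3\le a\le b,\ b\ge b_0),
\]
where \(k\) ranges over the positive integers.
\end{theorem}

The lower bound is that of~\cite{Cano}, and the upper bound is new. For large \(a\), the formula gives \(\tau_0(a,b)=a-2\) throughout the range \(a\le b\le2a\). For fixed \(a\ge3\), it gives \(\tau_0(a,b)=\sqrt{(a-1)b}+O_a(1)\). The constant \(b_0\) does not depend on \(a\), so only finitely many pairs \((a,b)\) are excluded. We have not computed \(b_0\), and we do not prove the formula for those pairs.

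\subsection{The generalized Ohba conjecture}

If \(a\le s+1\), then \(\tau_s(a,b)=0\), because \(\ch(K_{a,b})\le a+1\). For the first nontrivial value of \(a\), Cano et al.\ made the following conjecture.

\begin{conjecture}[Cano et al.~{\cite[Conjecture~13]{Cano}}]\label{conj:cano}
For \(l\ge1\) and \(s\ge0\), we have \(\tau_s(s+2,b)=l\) if and only if
\[
 \binom{l+s+1}{l}(l+s+1)^{s+1}\le b<\binom{l+s+2}{l+1}(l+s+2)^{s+1}.
\]
\end{conjecture}

They proved it for \(s=0\) and for \(l=1\) \cite[Corollary~11 and Theorem~12]{Cano}. The next theorem, applied with \(a=s+2\) to the cliques of orders \(l-1\) and \(l\), proves it in general.

\begin{theorem}\label{thm:exact}
Let \(a\ge2\), \(l\ge0\), and \(m=l+a\). Then \(K_l\vee K_{a,b}\) is \(m\)-choosable if and only if
\[
 b<\binom{m}{l+1}m^{a-1}.
\]
\end{theorem}

\subsection{Further results and related work}

For larger \(a\), Cano et al.\ asked about the order of growth.

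\begin{question}[Cano et al.~{\cite[Question~14]{Cano}}]\label{q:cano}
For fixed \(s\ge0\) and \(a\ge s+2\), is \(\tau_s(a,b)=\Theta(b^{1/(2s+2)})\) as \(b\to\infty\)?
\end{question}

We answer this affirmatively and also find the dependence on \(a\).

\begin{theorem}\label{thm:order}
Fix \(s\ge0\) and \(a\ge s+2\). For all sufficiently large \(b\),
\[
 \frac13\sqrt a\;b^{1/(2s+2)}\le\tau_s(a,b)\le4\sqrt{(s+1)a}\;b^{1/(2s+2)}.
\]
\end{theorem}

For fixed \(s\), the lower bounds in~\cite{Cano} grow with \(a\) like \(a^{1/(2s+2)}\). They are therefore not optimal when \(s\ge1\) and \(a\) is large, although they are exact in the range of Theorem~\ref{thm:ohba}.

Gravier, Maffray, and Mohar~\cite{GMM} expressed the choosability of a join with an independent set in terms of the number of distinct images of list colorings. Yue~\cite{Yue} recently disproved their clique-partition conjecture for this number and proved it for triangle-free graphs. Two ideas from~\cite{Yue} are related to our proofs. The first is that palettes shared by overlapping groups of vertices can produce far fewer images than disjoint palettes. The second is that images can be counted through the choices that produce them, by bounding the share of all choices that one color set can account for. Our construction for \(s\ge1\) draws on the first idea, and our union bounds resemble the second, but we do not use the permanent inequalities of~\cite{Yue}.

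\subsection{Proof overview and organization}

Let \(K\) be the clique and let \(X,Y\) be the sides of \(K_{a,b}\), with \(|X|=a\). A list on \(Y\) \emph{excludes} a coloring of \(K\cup X\) if it is contained in the image of that coloring. The problem is to find how many lists are needed to exclude every coloring.

In Theorem~\ref{thm:exact}, the relevant images have exactly \(m\) colors, so it suffices to count them. In the other two theorems, the images may be larger, and one list may exclude many of them. We then choose the coloring at random and bound the probability that one list excludes it. The lists on \(K\) are handled by finding a large set of colors that are interchangeable for the clique. If these lists are not all equal, this set contains an additional spare color, which leaves ample room in the estimates. If they are all equal, we need sharp inequalities for separating two families of sets.

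Section~\ref{sec:prelim} collects the basic tools. Section~\ref{sec:count} gives the constructions and proves Theorem~\ref{thm:exact}. Section~\ref{sec:palettes} treats the clique and proves Theorem~\ref{thm:order}. The separation inequalities are proved in Section~\ref{sec:separation}, and Theorem~\ref{thm:ohba} is proved in Section~\ref{sec:ohba}.

\section{Preliminaries}\label{sec:prelim}

We keep the notation \(K,X,Y\) throughout, with \(|K|=l\). For \(J\subseteq K\), put \(L(J)=\bigcup_{v\in J}L(v)\). Logarithms are natural.

\subsection{Joins and transversals}

Since \(Y\) is independent and is completely joined to \(K\cup X\), the graph \(K_l\vee K_{a,b}\) has an \(L\)-coloring if and only if some \(L\)-coloring of \(K\cup X\) is excluded by no list on \(Y\). This is the observation behind~\cite[Lemma~1]{GMM}.

If \(K_l\vee G\) is \(m\)-choosable, then \(K_{l+1}\vee G\) is \((m+1)\)-choosable: color one clique vertex and delete its color from the other lists. Thus \(\tau_s(a,b)>l\) whenever \(K_l\vee K_{a,b}\) is not \((l+s+2)\)-choosable.

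We use Hall's theorem~\cite{Hall} in the following form. The clique \(K\) has an \(L\)-coloring avoiding a set \(F\) of colors if and only if \(|L(J)\setminus F|\ge|J|\) for every \(J\subseteq K\).

\subsection{Separating two families}

Families of sets are finite and may have repeated members. A set \(T\) \emph{separates} \(\A\) from \(\B\) if it meets every member of \(\A\) and contains no member of \(\B\). If such a set exists, we call \((\A,\B)\) \emph{separable}. This is the usual reformulation of list coloring for complete bipartite graphs~\cite{ERT}. For a family of nonempty sets, define its \emph{cost} by
\[
 \lambda(\A)=\sum_{Z\in\A}\frac1{|Z|}.
\]
We write \(\B-c\) for the family obtained by deleting the color \(c\) from every member. The following remark will be used several times. If \(\A^\circ\) is obtained from \(\A\) by removing a member that contains \(c\), and \(T\) separates \(\A^\circ\) from \(\B-c\), then \(T\cup\{c\}\) separates \(\A\) from \(\B\).

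\begin{lemma}\label{lem:independent}
Let \(\A\) be a family of nonempty sets with \(\lambda(\A)\le\gamma\). Choose one element independently and uniformly from each member, and let \(T\) be the image of these choices. Then \(\PP(D\subseteq T)\le\gamma^{|D|}\) for every set \(D\).
\end{lemma}

\begin{proof}
If \(D\subseteq T\), there is an injection \(f:D\to\A\) such that each \(c\in D\) is the element chosen from \(f(c)\). For a given \(f\), this has probability at most \(\prod_{c\in D}|f(c)|^{-1}\). The sum of these products is at most \(\lambda(\A)^{|D|}\).
\end{proof}

The next lemma is the random-order argument of Pluh\'ar~\cite{Pluhar}, stated for two families. For positive integers \(z,j\) and a nonempty set \(Z\), put
\[
 \beta(z,j)=\frac{(z-1)!\,(j-1)!}{(z+j-1)!},
 \qquad
 \pi_\B(Z)=\sum_{\substack{D\in\B\\ D\cap Z\ne\varnothing}}\beta(|Z|,|D|).
\]

\begin{lemma}\label{lem:order}
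Let \(\A\) and \(\B\) be families of nonempty sets. If \(\sum_{Z\in\A}\pi_\B(Z)<1\), then \((\A,\B)\) is separable. In particular, it is separable if \(\lambda(\A)\lambda(\B)<1\).
\end{lemma}

\begin{proof}
Order the colors uniformly at random, and let \(T\) consist of the last element of each member of \(\A\). If \(D\in\B\) is contained in \(T\), then the first element of \(D\) is the last element of some \(Z\in\A\). For given \(Z\) and \(D\), this requires \(|Z\cap D|=1\), and it then has probability \(\beta(|Z|,|D|)\). A union bound proves the first assertion. The second follows from \(\beta(z,j)\le1/(zj)\).
\end{proof}

We have \(\beta(z,1)=1/z\), and \(j\beta(z,j)\) is nonincreasing in \(j\). Hence \(j\beta(z,j)\le2/(z(z+1))\) for \(j\ge2\). If \(\B\) has \(\sigma\) singleton members and \(\lambda(\B)\le\sigma+h\), it follows that
\begin{equation}\label{eq:pi1}
 |Z|\,\pi_\B(Z)\le\sigma+\frac{2h}{|Z|+1}.
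\end{equation}
By the symmetry of \(\beta\), we also have
\begin{equation}\label{eq:pi2}
 |Z|\,\pi_\B(Z)\le\sum_{\substack{D\in\B\\ D\cap Z\ne\varnothing}}\frac{2}{|D|^2}
 \qquad(|Z|\ge2).
\end{equation}

\section{Counting color sets}\label{sec:count}

We begin with the construction. It uses \(s+1\) groups of lists that all overlap the palette of the clique. For \(s=0\), it is essentially the construction of~\cite[Theorems~8 and~9]{Cano}.

\begin{proposition}\label{prop:construction}
Let \(s,l\ge0\), \(g\ge1\), and \(m=l+s+2\). If
\[
 a\ge(g+1)(s+1)
 \quad\text{and}\quad
 b\ge\binom{m}{s+1}\left\lceil\frac mg\right\rceil^{s+1}+\binom ms m^s,
\]
then \(K_l\vee K_{a,b}\) is not \(m\)-choosable.
\end{proposition}

\begin{proof}
Put \(k=\lceil m/g\rceil\). Take pairwise disjoint sets \(W,D_1,\ldots,D_s\) of size \(m\) and \(Z_1,\ldots,Z_{s+1}\) of size \(k\). Cover \(W\) by \(k\)-element subsets \(P_1,\ldots,P_g\). Give every vertex of \(K\) the list \(W\). On \(X\), use the lists \(W,D_1,\ldots,D_s\) and
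\[
 (W\setminus P_i)\cup Z_j\qquad(1\le i\le g,\ 1\le j\le s+1).
\]
On \(Y\), use every set that consists of \(m-s-1\) colors of \(W\) and one color from each \(Z_j\). Also use every set that consists of \(m-s\) colors of \(W\) and one color from each \(D_j\). Any remaining vertices receive arbitrary lists.

Consider a coloring of \(K\cup X\). At least one color of \(W\) is used on \(X\). If exactly one is used, it lies in some \(P_i\). The vertex with list \((W\setminus P_i)\cup Z_j\) then receives a color of \(Z_j\), for every \(j\). The image has \(l+1=m-s-1\) colors in \(W\), so it contains a list of the first kind. If at least two colors of \(W\) are used on \(X\), the image has at least \(m-s\) colors in \(W\) and contains a list of the second kind.
\end{proof}

The next lemma strengthens the product bound of~\cite[Lemma~20]{Cano} in the case needed here. As in that proof, we divide the images according to whether they contain a given color. The difference is that we allow lists shorter than the number of vertices, so that induction applies to both classes of images.

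\begin{lemma}\label{lem:count}
Let \(t\ge1\) and \(l\ge0\). Let \(X_1,\ldots,X_a,L_1,\ldots,L_l\) be finite sets of size at least \(t\), with \(X_1,\ldots,X_a\) pairwise disjoint. The systems of distinct representatives of these sets have at least
\[
 \frac1t\binom{t}{l+1}\prod_{i=1}^a|X_i|
\]
distinct images.
\end{lemma}

\begin{proof}
We use induction on \(t\). The bound is exact if \(l=0\), and it is zero if \(t\le l\). We may therefore assume that \(l\ge1\) and \(t\ge2\).

Choose \(c\in L_l\) and delete it from every set. All sets still have size at least \(t-1\). Let \(\Pi\) and \(\Pi'\) be the products of the sizes of the sets \(X_i\) before and after the deletion. At most one \(X_i\) contains \(c\), so \(\Pi'/(t-1)\ge\Pi/t\).

By induction, at least \(\binom{t-1}{l+1}\Pi'/(t-1)\) images avoid \(c\). Representing \(L_l\) by \(c\) and applying induction to the other sets gives at least \(\binom{t-1}{l}\Pi'/(t-1)\) images that contain \(c\). The sum of these two numbers is at least \(\binom{t}{l+1}\Pi/t\).
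\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put \(N=\binom m{l+1}m^{a-1}\). Give a common list to \(K\) and one vertex of \(X\). Give the other vertices of \(X\) lists that are disjoint from it and from each other. The colorings of \(K\cup X\) have exactly \(N\) images, each of size \(m\). If \(b\ge N\), all of them can be used as lists on \(Y\), and the graph is not \(m\)-choosable. This is the construction of~\cite[Theorem~6]{Cano}.

Now let \(b<N\), and let \(L\) be an \(m\)-assignment. If two lists on \(X\) intersect, color \(X\) with at most \(a-1\) colors and then color \(K\) greedily. The image has at most \(m-1\) colors, so no list excludes this coloring. Otherwise, Lemma~\ref{lem:count} with \(t=m\) gives at least \(N\) images of size exactly \(m\). One of them is not a list on \(Y\).
\end{proof}

\section{Palettes for the clique}\label{sec:palettes}

In this section, \(l\ge1\), \(d\ge2\), and \(m=l+d\), and \(L\) is an \(m\)-assignment for \(K_l\vee K_{a,b}\). Define
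\[
 r=\min_{\varnothing\ne J\subseteq K}\bigl(|L(J)|-|J|\bigr).
\]
Then \(r\ge d\), with equality if and only if all lists on \(K\) are equal.

\subsection{Interchangeable colors}

A \emph{\(\rho\)-palette} is a pair \((W,E)\) of disjoint sets of colors with \(|W|\ge\rho\) and \(|W|+|E|=l+\rho\), such that \((W\setminus F)\cup E\) is the image of an \(L\)-coloring of \(K\) for every \(\rho\)-element set \(F\subseteq W\). Thus any \(\rho\) colors of \(W\) can be reserved for \(X\cup Y\).

\begin{lemma}\label{lem:palette}
For every integer \(\rho\) with \(d\le\rho\le r\), there is a \(\rho\)-palette \((W,E)\) with \(|W|\ge m-r+\rho\).
\end{lemma}

\begin{proof}
Choose \(J\) attaining the minimum that defines \(r\), and put \(W_0=L(J)\). For \(J'\subseteq K\setminus J\), we have
\[
 |L(J')\setminus W_0|=|L(J\cup J')|-|W_0|\ge|J'|.
\]
By Hall's theorem, \(K\setminus J\) has a coloring that avoids \(W_0\). Let \(E\) be its image, and let \(W\) be any subset of \(W_0\) of size \(|J|+\rho=|W_0|-r+\rho\). This size is at least \(m-r+\rho\).

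If \(F\subseteq W\) has size \(\rho\), then \(W\setminus F\) arises from \(W_0\) by deleting \(r\) colors. By the definition of \(r\) and Hall's theorem, \(J\) can be colored from \(W\setminus F\). This set has exactly \(|J|\) colors, so it is the image.
\end{proof}

Given a \(\rho\)-palette \((W,E)\) and a vertex \(v\in X\cup Y\), put
\[
 P(v)=W\setminus L(v),\qquad Z(v)=L(v)\setminus(W\cup E).
\]
Since \(|L(v)|=l+d\) and \(|W|+|E|=l+\rho\),
\begin{equation}\label{eq:outside}
 |Z(v)|\ge|P(v)|+d-\rho.
\end{equation}
For \(F\subseteq W\), define the families
\[
 \A(F)=\bigl(Z(x):x\in X,\ F\subseteq P(x)\bigr),\qquad
 \B(F)=\bigl(Z(y):y\in Y,\ F\subseteq P(y)\bigr).
\]
They record the vertices that cannot use a color of \(F\).

\begin{lemma}\label{lem:criterion}
Let \(F,F'\) be disjoint subsets of \(W\) with \(|F|+|F'|\le\rho\). If \((\A(F),\B(F'))\) is separable, then there is an \(L\)-coloring.
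\end{lemma}

\begin{proof}
Let \(T\) be a separating set. Color \(K\) from \(W\cup E\), avoiding \(F\cup F'\). Give each \(x\in X\) a color of \(F\) if possible, and otherwise a color of \(Z(x)\cap T\). Give each \(y\in Y\) a color of \(F'\) if possible, and otherwise a color of \(Z(y)\setminus T\). The three parts use disjoint sets of colors.
\end{proof}

\subsection{Three sufficient conditions}

The first condition applies when the lists on the clique are far from equal.

\begin{lemma}\label{lem:large-r}
For all sufficiently large \(m\), if \(r\ge m/2\) and \(a+b\le e^{m/400}\), then there is an \(L\)-coloring.
\end{lemma}

\begin{proof}
Independently reserve each color for \(X\) with probability \(1/200\), reserve it for \(Y\) with probability \(1/200\), and otherwise leave it for \(K\). The probability that some list on \(X\cup Y\) has no color reserved for its side is at most \((a+b)e^{-m/200}=o(1)\).

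Let \(\varnothing\ne J\subseteq K\), and put \(N=|L(J)|\). Then \(N\ge m\) and \(N\ge|J|+m/2\ge3|J|/2\). Hall's condition can fail for \(J\) only if more than \(N/3\) colors of \(L(J)\) are reserved. This has probability at most \(2^N100^{-N/3}\le(4/9)^m\). There are fewer than \(2^m\) sets \(J\), so with probability \(1-o(1)\) the clique can be colored from the unreserved colors.
\end{proof}

The second condition comes from bounding the share of random colorings that one list can exclude.

\begin{lemma}\label{lem:few}
Let \((W,E)\) be a \(\rho\)-palette with \(\rho\in\{d,d+1\}\), and put \(n=|W|\). If
\[
 n\ge2\rho a
 \quad\text{and}\quad
 b\left(\frac{2a}{n}\right)^{d-1}<\binom{n-1}{\rho-1},
\]
then there is an \(L\)-coloring.
\end{lemma}

\begin{proof}
By averaging, some \(v\in W\) satisfies
\[
 \sum_{x\in X:\,v\in P(x)}\frac1{|P(x)|}\le\frac an.
\]
Each \(x\) in this sum has \(|P(x)|\ge2\), so \(|Z(x)|\ge|P(x)|/2\) by~\eqref{eq:outside}. Hence \(\lambda(\A(\{v\}))\le\gamma\), where \(\gamma=2a/n\le1/\rho\). Choose \(T\) for this family as in Lemma~\ref{lem:independent}. Independently choose a uniformly random \((\rho-1)\)-element set \(F'\subseteq W\setminus\{v\}\).

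Let \(y\in Y\), and put \(p=|P(y)|\). The event that \(F'\subseteq P(y)\) and \(Z(y)\subseteq T\) requires \(p\ge\rho-1\). By~\eqref{eq:outside}, its probability is then at most
\[
 \binom{p}{\rho-1}\gamma^{\,p+d-\rho}\Big/\binom{n-1}{\rho-1}.
\]
Increasing \(p\) by one multiplies this expression by at most \(\rho\gamma\le1\). It is therefore at most \(\gamma^{d-1}/\binom{n-1}{\rho-1}\). By the hypothesis on \(b\), there is an outcome in which the event occurs for no \(y\). Then \(T\) separates \(\A(\{v\})\) from \(\B(F')\), and Lemma~\ref{lem:criterion} applies.
\end{proof}

The third condition will be used when \(b\) is linear in \(m\).

\begin{lemma}\label{lem:linear}
Let \(m\) be sufficiently large, and let \(d=2\), \(a\le m\), and \(b\le14m\). Let \((W,E)\) be a \(\rho\)-palette with \(2\le\rho\le4\), and let \(F\subseteq W\) satisfy \(|F|=\rho-2\) and \(|W\setminus F|\ge m/2\). Suppose that a set \(T_0\) of at most \(300\) colors meets every member of \(\A(F)\) of size at most two. Then there is an \(L\)-coloring.
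\end{lemma}

\begin{proof}
A random two-element set \(F'\subseteq W\setminus F\) lies in a given set of size at most \(\sqrt m/8\) with probability at most \(1/(16m)\). Since \(b\le14m\), we can choose \(F'\) so that \(F'\subseteq P(y)\) implies \(|P(y)|>\sqrt m/8\). By~\eqref{eq:outside}, every member of \(\B(F')\) then has size at least \(\sqrt m/8-2\).

Start with the set of all colors, and remove each color outside \(T_0\) independently with probability \(m^{-2/5}\). Call the remaining set \(T\). It meets every member of \(\A(F)\) of size at most two. The probability that it fails to separate \(\A(F)\) from \(\B(F')\) is thus at most
\[
 m\cdot m^{-6/5}+14m\exp\bigl(-m^{-2/5}(\sqrt m/8-302)\bigr)=o(1).
\]
Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\subsection{The order of growth}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
For the upper bound, put \(d=s+2\) and
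\[
 m=\left\lceil4\sqrt{(s+1)a}\;b^{1/(2s+2)}\right\rceil,\qquad l=m-d.
\]
Let \(L\) be an \(m\)-assignment. If \(r\ge m/2\), Lemma~\ref{lem:large-r} applies for large \(b\). Otherwise, Lemma~\ref{lem:palette} gives a \(d\)-palette with \(n=|W|>m/2\), and \(n\ge2da\) for large \(b\). Since \(n^2>4(s+1)a\,b^{1/(s+1)}\),
\[
 b\left(\frac{2a}n\right)^{s+1}<\left(\frac{n}{2(s+1)}\right)^{s+1}\le\binom{n-1}{s+1}.
\]
Lemma~\ref{lem:few} now gives an \(L\)-coloring. Hence \(\tau_s(a,b)\le m-d\).

For the lower bound, we use \((s+1)!\ge((s+1)/e)^{s+1}\). If \(a\ge2s+2\), take \(g=\lfloor a/(s+1)\rfloor-1\), which is at least \(a/(3(s+1))\). As \(m\to\infty\), the bound on \(b\) in Proposition~\ref{prop:construction} is asymptotic to \(m^{2s+2}/((s+1)!\,g^{s+1})\). Therefore
\[
 \tau_s(a,b)\ge(1-o(1))\sqrt{\frac{(s+1)g}{e}}\;b^{1/(2s+2)}
 \ge(1-o(1))\sqrt{\frac a{3e}}\;b^{1/(2s+2)}.
\]
If \(a<2s+2\), then Theorem~\ref{thm:exact} gives
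\[
 \tau_s(a,b)\ge\tau_s(s+2,b)=(1+o(1))\bigl((s+1)!\,b\bigr)^{1/(2s+2)}
 \ge(1-o(1))\sqrt{\frac a{2e}}\;b^{1/(2s+2)}.
\]
Since \(3e<9\), the lower bound follows in both cases.
\end{proof}

\section{Sharp separation inequalities}\label{sec:separation}

By Lemma~\ref{lem:order}, an inseparable pair has \(\lambda(\A)\lambda(\B)\ge1\). Equality holds when \(\A\) consists of one set and \(\B\) of its singletons. The ceiling in Theorem~\ref{thm:ohba} reflects a rounding effect: if \(\lambda(\A)<1/q\) for an integer \(q\ge1\), then inseparability forces \(\lambda(\B)\ge q+1\). We prove this with some additional information, treating \(q\ge2\) and \(q=1\) separately.

All members of families in this section are nonempty. Removing a repeated member does not affect separability or increase the cost. In the proofs, we may therefore assume that the given family \(\B\) has no repetitions.

\begin{lemma}\label{lem:weights}
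Let \(q\ge2\) be an integer. Suppose that \(\lambda(\B)\le q+1\) and that \(\B\) has at most \(q\) distinct singleton members. Then there are a function \(u\) from nonempty finite sets of colors to \([0,1]\) and a measure \(\mu\) on colors, of total mass at most one, such that:
\begin{enumerate}
\item[(i)] \(\sum_{Z\in\A}u(Z)\ge1\) whenever \((\A,\B)\) is inseparable;
\item[(ii)] \(|Z|u(Z)\le q\) for every \(Z\);
\item[(iii)] \(|Z|u(Z)\le\max\{1,\,2(q+1)\mu(Z)\}\) for every \(Z\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(S\) be the union of the singleton members, and put \(\sigma=|S|\) and \(h=q+1-\sigma\). Define
\[
 \mu(\{c\})=\frac1{q+1}\sum_{D\in\B:\,c\in D}\frac1{|D|^2}.
\]
The total mass is \(\lambda(\B)/(q+1)\le1\).

Suppose first that \(h\ge2\), and put \(u(Z)=\min\{1,\pi_\B(Z)\}\). Lemma~\ref{lem:order} gives~(i), and~\eqref{eq:pi2} gives~(iii). Assertion~(ii) is clear if \(|Z|\le q\). If \(|Z|\ge q+1\ge3\), then~\eqref{eq:pi1} gives
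\[
 |Z|u(Z)\le\sigma+\frac h2=q+1-\frac h2\le q.
\]

Now suppose that \(h=1\), so that \(|S|=q\). Put
\[
 u(Z)=
 \begin{cases}
 1,&Z\subseteq S,\\
 1/\max\{2,|Z\setminus S|\},&Z\not\subseteq S.
 \end{cases}
\]
In the first case, \(|Z|u(Z)=|Z\cap S|\). In the second, \(|Z|u(Z)\le1+|Z\cap S|/2\). Both are at most \(q\), which proves~(ii). Both are also at most \(\max\{1,2|Z\cap S|\}\). Since \((q+1)\mu(Z)\ge|Z\cap S|\), this proves~(iii).

For~(i), assume that \(\sum_{Z\in\A}u(Z)<1\). Let \(\A'\) be obtained by deleting \(S\) from every member of \(\A\). Let \(\B'\) consist of the members of \(\B\) that are not singletons, so that \(\lambda(\B')\le1\). It suffices to separate \(\A'\) from \(\B'\), because the colors of \(S\) can then be removed from the separating set.

The family \(\A'\) has no empty member and at most one singleton. If it has no singleton, then \(\lambda(\A')<1\), and Lemma~\ref{lem:order} applies. If it has a singleton \(\{c\}\), its other members have total cost less than \(1/2\), while \(\lambda(\B'-c)\le2\). Lemma~\ref{lem:order} separates these members from \(\B'-c\), and we add \(c\) to the separating set.
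\end{proof}

\begin{lemma}\label{lem:one}
Let \(\A\) and \(\B\) be families of nonempty sets.
\begin{enumerate}
\item[(i)] If \(\lambda(\A)<1\), \(\lambda(\B)\le2\), and \((\A,\B)\) is inseparable, then \(\lambda(\B)=2\), and \(\A\) has a two-element member that meets every member of \(\B\).
\item[(ii)] If \(\lambda(\A)\le3/5\), \(\lambda(\B)\le11/5\), and \(\B\) has at most one singleton member, then \((\A,\B)\) is separable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(S\) be the union of the singleton members of \(\B\), and put \(\sigma=|S|\). In both parts, every member of \(\A\) has size at least two.

We begin with~(i). If \(\sigma=2\), then \(\B\) consists of two singletons. Some member of \(\A\) must be contained in \(S\), and it therefore equals \(S\). This gives the conclusion, so assume that \(\sigma\le1\).

Suppose that every member of \(\A\) has size at least three. If \(\sigma=0\), then~\eqref{eq:pi1} gives \(\pi_\B(Z)\le1/|Z|\) for \(Z\in\A\), and the pair is separable. If \(\sigma=1\), let \(\B'\) consist of the members of \(\B\) that are not singletons. For \(Z\in\A\), we have \(z=|Z\setminus S|\ge2\), and~\eqref{eq:pi1} gives
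\[
 \pi_{\B'}(Z\setminus S)\le\frac2{z(z+1)}\le\frac1{z+1}\le\frac1{|Z|}.
\]
Thus the sets \(Z\setminus S\) can be separated from \(\B'\), and \((\A,\B)\) is again separable.

Consequently, \(\A\) has a member \(\{c,c'\}\). The family \(\A^\circ\) of its other members has cost less than \(1/2\).

Suppose that \(\{c,c'\}\cap S=\varnothing\). Choose one of \(c,c'\) uniformly at random to lie in the separating set, and keep the other out of it. Discard the members of \(\A\) and \(\B\) whose requirement is now met, and delete \(c,c'\) from the others. This gives families \(\A^*,\B^*\) of nonempty sets. A member that contains both colors is discarded. A member \(D\) that contains exactly one of them is discarded with probability \(1/2\), so its expected cost is \(1/(2(|D|-1))\le1/|D|\). Hence the expectation of \(2\lambda(\A^*)+\lambda(\B^*)/2\) is less than \(2\). For one of the two choices, the arithmetic--geometric mean inequality gives \(\lambda(\A^*)\lambda(\B^*)<1\). By Lemma~\ref{lem:order}, this contradicts inseparability.

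We may therefore assume that \(S=\{c'\}\). The pair \((\A^\circ,\B-c)\) is inseparable, and \(\lambda(\B-c)\le3\). If \(\B-c\) had at most two distinct singleton members, Lemma~\ref{lem:weights} with \(q=2\) would give \(\lambda(\A^\circ)\ge1/2\). Hence it has three. It follows that \(\B\) consists of \(\{c'\}\) and two two-element sets containing \(c\). This proves~(i).

For~(ii), suppose first that \(\A\) has a two-element member, and choose a color \(c\notin S\) in it. The other members of \(\A\) have cost at most \(1/10\), and \(\lambda(\B-c)\le22/5\). Lemma~\ref{lem:order} separates these two families, and we add \(c\). Otherwise, every member of \(\A\) has size at least three, and~\eqref{eq:pi1} gives
\[
 \sum_{Z\in\A}\pi_\B(Z)\le\frac35\left(\sigma+\frac{11/5-\sigma}{2}\right)\le\frac{24}{25}.
\]
Lemma~\ref{lem:order} applies again.
\end{proof}

\section{The Ohba number}\label{sec:ohba}

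Let \(m\) be sufficiently large, let \(3\le a\le m\), and put
\[
 l=m-2,\qquad k=\left\lceil\frac m{a-1}\right\rceil,\qquad q=k-1.
\]
Assume that \(b\le mk\). Then
\begin{equation}\label{eq:parameters}
 q\ge1,\qquad(a-1)q\le m-1,\qquad k\le\frac{m+1}2,\qquad ab\le3m^2.
\end{equation}
Suppose, for a contradiction, that an \(m\)-assignment \(L\) for \(K_l\vee K_{a,b}\) admits no coloring. We may assume that the lists on \(Y\) are distinct. No color belongs to every list on \(X\), since otherwise \(K\cup X\) could be colored with \(m-1\) colors. We use the notation of Section~\ref{sec:palettes} with \(d=2\).

\subsection{Unequal lists on the clique}

\begin{proposition}\label{prop:equal}
All lists on \(K\) are equal.
\end{proposition}

\begin{proof}
Otherwise \(r\ge3\), and Lemma~\ref{lem:large-r} gives \(r<m/2\). For \(3\le\rho\le r\), Lemma~\ref{lem:palette} therefore provides a \(\rho\)-palette with \(n=|W|>m/2+\rho\).

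If \(a\le m/12\), take \(\rho=3\). Then \(n\ge6a\), and \(2ab/n\le12m<\binom{n-1}2\) by~\eqref{eq:parameters}. Lemma~\ref{lem:few} gives an \(L\)-coloring. Hence \(a>m/12\), and so \(b\le14m\).

If \(r\ge4\), take \(\rho=4\). Since \(6a<\binom n2\), some two-element set \(F\subseteq W\) is contained in no set \(P(x)\) of size at most four. By~\eqref{eq:outside}, every member of \(\A(F)\) has size at least three. Lemma~\ref{lem:linear} gives an \(L\)-coloring.

It remains to consider \(r=\rho=3\). Here \(n\ge m\) and \(n+|E|=m+1\). By~\eqref{eq:outside}, \(Z(x)=\varnothing\) implies \(|P(x)|\le1\). Let \(D\) be the set of colors \(w\) for which some \(x\in X\) has \(P(x)=\{w\}\) and \(Z(x)=\varnothing\). If \(D=W\), then \(n=a=m\), and every list on \(X\) has the form \((W\setminus\{w\})\cup E\) with \(|E|=1\). These lists have a common color, which is impossible.

Thus \(D\ne W\). At least \(|D|\) of the sets \(P(x)\) lie in \(D\), so
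\[
 \sum_{v\in W\setminus D}\ \sum_{x\in X:\,v\in P(x)}\frac1{|P(x)|}\le a-|D|\le|W\setminus D|.
\]
Choose \(v\in W\setminus D\) for which the inner sum is at most one. The family \(\A(\{v\})\) has no empty member. A member of size at most two has \(|P(x)|\le3\), so there are at most three such members. Lemma~\ref{lem:linear}, with \(F=\{v\}\), gives an \(L\)-coloring. This is a contradiction.
\end{proof}

\subsection{A common list on the clique}

Let \(W\) be the common list on \(K\). Then \((W,\varnothing)\) is a \(2\)-palette, and \(|P(v)|=|Z(v)|\) for every \(v\in X\cup Y\). For \(w\in W\), write \(\A_w=\A(\{w\})\) and \(\B_w=\B(\{w\})\). Each list other than \(W\) contributes a total cost of one to these families. Therefore
\begin{equation}\label{eq:total}
 \sum_{w\in W}\lambda(\A_w)=|\{x\in X:L(x)\ne W\}|,\qquad
 \sum_{w\in W}\lambda(\B_w)=|\{y\in Y:L(y)\ne W\}|.
\end{equation}
Every \(\A_w\) has positive cost, because the lists on \(X\) have no common color. By Lemma~\ref{lem:criterion}, the pair \((\A(F),\B(F'))\) is inseparable whenever \(F,F'\subseteq W\) are disjoint and \(|F|+|F'|\le2\).

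\begin{lemma}\label{lem:choose-w}
There is a color \(w\in W\) such that \(\lambda(\B_w)\le k\) and \(\B_w\) has at most \(q\) singleton members.
\end{lemma}

\begin{proof}
Suppose not. Then \(\lambda(\B_w)\ge k\) for every \(w\), with equality only when \(\B_w\) consists of \(k\) singletons. By~\eqref{eq:total} and \(b\le mk\), equality holds for every \(w\), and \(|Z(y)|=1\) for every \(y\in Y\). Let \(S_w\) be the union of the members of \(\B_w\). The lists on \(Y\) are distinct, so \(|S_w|=k\).

For a two-element set \(F'\), the family \(\B(F')\) has no members. Since \((\A(\varnothing),\B(F'))\) is inseparable, some list on \(X\) equals \(W\). Thus the costs \(\lambda(\A_v)\) sum to at most \(a-1\le(m-1)/q\). They are all positive, so at least two colors \(v\) satisfy \(\lambda(\A_v)<1/q\).

For such a color \(v\), every member of \(\A_v\) has size at least \(k\). At most one has size exactly \(k\), since \(2/k\ge1/q\). For \(w\ne v\), inseparability of \((\A_v,\B_w)\) forces some member of \(\A_v\) to lie in \(S_w\). Hence \(S_w\) is the unique member of \(\A_v\) of size \(k\). Using both choices of \(v\), we find that all the sets \(S_w\) equal one set \(S\).

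Fix such a color \(v\), and let \(x\) be the vertex with \(v\in P(x)\) and \(Z(x)=S\). Since \(k<m\), there is a color \(v'\in W\setminus P(x)\). Every member of \(\A(\{v,v'\})\) has size greater than \(k\). The complement of \(S\) therefore separates \(\A(\{v,v'\})\) from \(\B(\varnothing)\), a contradiction.
\end{proof}

Fix a color \(w\) as in Lemma~\ref{lem:choose-w}. The next two propositions complete the contradiction.

\begin{proposition}\label{prop:q-large}
The case \(q\ge2\) is impossible.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:weights} to \(\B_w\), obtaining \(u\) and \(\mu\). Summing its first assertion over the families \(\A_v\) with \(v\ne w\) gives
\begin{equation}\label{eq:cover}
 \sum_{x\in X:\,L(x)\ne W}|P(x)\setminus\{w\}|\;u(Z(x))\ge m-1.
\end{equation}
Each term is at most \(q\). Some \(x\) has \(w\in P(x)\), and its term is less than \(q\). Since \((a-1)q\le m-1\), the sum must have \(a\) terms. Thus no list on \(X\) equals \(W\).

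Put \(\theta_x=|Z(x)|\,u(Z(x))\), so that \(\theta_x\le\min\{q,|Z(x)|\}\). By~\eqref{eq:cover} and~\eqref{eq:parameters},
\begin{equation}\label{eq:loss}
 \sum_{x\in X}(q-\theta_x)\le aq-(m-1)\le q.
\end{equation}
We shall use this bound to separate \(\A(\varnothing)\) from \(\B(F')\), where \(F'\) is a uniformly random two-element subset of \(W\).

Suppose first that \(q\ge4\sqrt m\). By~\eqref{eq:loss}, at most one set \(Z(x)\) has size less than \(q/2\). The others have total cost at most
\[
 \frac{2a}q\le\frac{2m}{q^2}+\frac2q\le\frac13.
\]
Form \(T\) from these sets as in Lemma~\ref{lem:independent}, independently of \(F'\), and add one color of the exceptional set if there is one. Let \(y\in Y\) and \(j=|P(y)|\). The event that \(F'\subseteq P(y)\) and \(Z(y)\subseteq T\) requires \(j\ge2\), and its probability is at most
\[
 \binom j2\,3^{-(j-1)}\Big/\binom m2\le\frac{1}{3\binom m2}.
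\]
Since \(b\le m(m+1)/2<3\binom m2\), there is an outcome in which \(T\) separates \(\A(\varnothing)\) from \(\B(F')\).

Now suppose that \(q<4\sqrt m\). By~\eqref{eq:loss}, at most four vertices \(x\) have \(\theta_x\le3q/4\). Every other vertex has \(\theta_x>1\), so Lemma~\ref{lem:weights}(iii) gives
\[
 \mu(Z(x))>\frac{3q}{8(q+1)}\ge\frac14.
\]
If such vertices exist, take \(\lceil4\log m\rceil\) independent samples from the normalization of \(\mu\). They miss any one of these sets with probability at most \((3/4)^{4\log m}<1/m\). Since \(a\le m\), some outcome meets them all. Adding at most four colors gives a set \(T\) of size at most \(4\log m+5\) that meets every \(Z(x)\).

If \(Z(y)\subseteq T\), then \(|P(y)|\le|T|\). The expected number of members of \(\B(F')\) contained in \(T\) is therefore at most
\[
 \frac{b\,|T|^2}{m(m-1)}\le\frac{(4\sqrt m+1)(4\log m+5)^2}{m-1}=o(1).
\]
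Again some choice of \(F'\) gives a separable pair. Both cases contradict Lemma~\ref{lem:criterion}.
\end{proof}

\begin{proposition}\label{prop:q-one}
The case \(q=1\) is impossible.
\end{proposition}

\begin{proof}
Here \(b\le2m\). Suppose first that two colors \(v_1,v_2\) satisfy \(\lambda(\A_{v_i})<1\). Each of these two families has at most one two-element member. Let \(S\) be the union of those members, so that \(|S|\le4\).

Every color \(w'\in W\) differs from some \(v_i\). By Lemma~\ref{lem:one}(i), we have \(\lambda(\B_{w'})\ge2\), and if equality holds, then \(S\) meets every member of \(\B_{w'}\). By~\eqref{eq:total}, equality holds for every \(w'\), and no list on \(Y\) equals \(W\). Thus \(S\) meets every \(Z(y)\). Since \(6a<\binom m2\), some two-element set \(F\subseteq W\) lies in no set \(P(x)\) of size at most four. The complement of \(S\) separates \(\A(F)\) from \(\B(\varnothing)\), a contradiction.

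Hence at most one color \(v\) has \(\lambda(\A_v)<1\). All these costs are positive, so their sum exceeds \(m-1\). By~\eqref{eq:total} and \(a\le m\), the sum equals \(m\), and no list on \(X\) equals \(W\). It follows that
\begin{equation}\label{eq:surplus}
 \sum_{v\in D}\lambda(\A_v)\le|D|+1\qquad(D\subseteq W).
\end{equation}
In particular, at most nine colors \(v\) have \(\lambda(\A_v)>11/10\). Let \(D\) consist of these colors and \(w\). A vertex \(x\) with \(P(x)\subseteq D\) contributes one to the left side of~\eqref{eq:surplus}, so there are at most eleven such vertices.

Let \(U\) be the union of the members of \(\B_w\) of size at most ten. Since \(\lambda(\B_w)\le2\), there are at most twenty such members, and \(|U|\le200\). We claim that \(U\) meets \(Z(x)\) whenever \(|Z(x)|\le2\) and \(P(x)\not\subseteq D\).

Suppose that it does not, and choose \(v\in P(x)\setminus D\) and \(c\in Z(x)\). The members of \(\A_v\) other than \(Z(x)\) have total cost at most \(11/10-1/2=3/5\). Every member of \(\B_w\) containing \(c\) has size at least eleven. Hence \(\B_w-c\) has cost at most \(11/5\) and at most one singleton member. Lemma~\ref{lem:one}(ii) separates these two families. Adding \(c\) to the separating set shows that \((\A_v,\B_w)\) is separable. Since \(v\ne w\), this is impossible, and the claim follows.

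Adding at most eleven colors to \(U\) now gives a set that meets every \(Z(x)\) of size at most two. Lemma~\ref{lem:linear}, with \(\rho=2\) and \(F=\varnothing\), gives an \(L\)-coloring. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ohba}]
Propositions~\ref{prop:equal}, \ref{prop:q-large}, and~\ref{prop:q-one} show that \(K_{m-2}\vee K_{a,b}\) is \(m\)-choosable when \(m\) is sufficiently large, \(3\le a\le m\), and \(b\le m\lceil m/(a-1)\rceil\). None of the required lower bounds on \(m\) depends on \(a\) or \(b\). Conversely, Proposition~\ref{prop:construction}, with \(s=0\) and \(g=a-1\), shows for every \(m\ge2\) that the graph is not \(m\)-choosable when \(b\ge m\lceil m/(a-1)\rceil+1\). This proves the first assertion.

For the second, let \(3\le a\le b\), and put
\[
 M=\max_{k\ge1}\,\min\left\{k(a-1),\left\lfloor\frac{b-1}k\right\rfloor\right\}.
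\]
Taking \(k=1\) gives \(M\ge a-1\ge2\). A positive integer \(m\) is at most \(M\) exactly when some integer \(k\) satisfies \(m\le k(a-1)\) and \(mk\le b-1\). This is equivalent to \(m\lceil m/(a-1)\rceil\le b-1\). Thus \(K_{M-2}\vee K_{a,b}\) is not \(M\)-choosable, and \(\tau_0(a,b)\ge M-1\).

For \(m=M+1\), we have \(m\ge a\) and
\[
 b\le m\left\lceil\frac m{a-1}\right\rceil\le\frac{m(m+1)}2.
\]
Hence \(m\ge m_0\) once \(b\ge m_0^2\). The first assertion then shows that \(K_{M-1}\vee K_{a,b}\) is \((M+1)\)-choosable. Therefore \(\tau_0(a,b)=M-1\).
\end{proof}

\begin{thebibliography}{9}

\bibitem{Cano}
K.~Cano, E.~Gutknecht, G.~Kappaganthula, G.~Miller, J.~A. Mudrock, and E.~Thornburgh,
On the Ohba number and generalized Ohba numbers of complete bipartite graphs,
arXiv:2403.06291.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor,
Choosability in graphs,
\emph{Congr. Numer.} 26 (1979), 125--157.

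\bibitem{GMM}
S.~Gravier, F.~Maffray, and B.~Mohar,
On a list-coloring problem,
\emph{Discrete Math.} 268 (2003), 303--308.

\bibitem{Hall}
P.~Hall,
On representatives of subsets,
\emph{J. London Math. Soc.} 10 (1935), 26--30.

\bibitem{NRW}
J.~A. Noel, B.~A. Reed, and H.~Wu,
A proof of a conjecture of Ohba,
\emph{J. Graph Theory} 79 (2015), 86--102.

\bibitem{Ohba}
K.~Ohba,
On chromatic-choosable graphs,
\emph{J. Graph Theory} 40 (2002), 130--135.

\bibitem{Pluhar}
A.~Pluh\'ar,
Greedy colorings of uniform hypergraphs,
\emph{Random Structures Algorithms} 35 (2009), 216--221.

\bibitem{Yue}
J.~Yue,
Clique partitions and distinct color sets in list colorings,
arXiv preprint, November 2026.

\end{thebibliography}

\end{document}
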